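\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\theoremstyle{remark}
\newtheorem{notation}[lem]{Notation}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cross}{\mathrm{cross}}
\newcommand{\Ad}{\mathrm{Ad}}

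\begin{document}
\title{From cross sections in reductive groups back to braids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Steinberg's cross section has been extended from Coxeter elements to
other Weyl group elements by Sevostyanov, He-Lusztig, Malten and
Nie-Tan-Yu, each time under a sufficient condition. Malten's condition
asks that a power of the element in the braid monoid has a maximal
Deligne-Garside factor.

We prove that this condition is also necessary in three settings: for
conjugation twisted by a single Frobenius morphism, in every type (with
$q\geq5$ sufficing outside the simply laced types); for conjugation twisted
by cyclic automorphisms of the base, in every type and characteristic; and
for ordinary conjugation in type $\mathsf{A}$ in characteristic zero. In the
last setting the cross section property is moreover equivalent to its
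first-order version. We also show that an element of type $\mathsf{A}_6$,
which had been proposed as a counterexample to necessity, does not yield a
cross section.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $N_+$ and $N_-$ be the unipotent radicals of two opposite Borel
subgroups of a connected reductive group, let $\dot w$ lift an element $w$
of the Weyl group, and put $N_w:=N_+\cap\dot w^{-1}N_-\dot w$. Steinberg
observed in 1965 that
\begin{equation}\label{eq:steinberg}
N_+\times\dot wN_w\longrightarrow N_+\dot wN_+,\qquad(n,g)\longmapsto n^{-1}gn
\end{equation}
is an isomorphism for Coxeter elements of minimal length \cite[\S8.9]{St}.
Spaltenstein later found a conjugate of such an element in type
$\mathsf{A}_5$ for which it is not \cite[\S0.4]{HL}. This raises the question
of which elements have the property.

Positive answers have come from several directions. Sevostyanov constructed
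cross sections for certain elements in every conjugacy class, with a view to
deformed $W$-algebras \cite{Se}. He and Lusztig treated elliptic elements of
minimal length, and allowed a twist by an automorphism of the base ring
\cite{HL}. The Frobenius twist is the one that governs Deligne-Lusztig
varieties (see also \cite{Iv}), whereas twists by a shift occur in difference
Drinfeld-Sokolov reduction \cite{STS,Ze}. Malten unified the results of
Sevostyanov and He-Lusztig by means of a criterion on roots \cite{Ma}. Since
then Duan has built slices out of good position braids \cite{Du}, and Nie, Tan
and Yu have given a short proof of the cross section property for their convex
elements \cite{NTY}. These papers provide sufficient conditions, and we know
of no general result in the other direction. In fact, it is asserted in
\cite[\S1]{Ma} that the criterion is not necessary, already in type
$\mathsf{A}_6$.

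\begin{notation}
Let $\tilde G$ be a connected reductive group over an algebraically closed
field $k$. Fix a pinning, with maximal torus $T$, roots $\fR\supseteq\fR_+$ and
root subgroups $x_\gamma:\mathbb{G}_a\simeq N_\gamma$. Let $\Omega$ be a finite
group of pinned automorphisms, let $w$ be an element of the twisted Weyl group
$\Omega\ltimes\tilde W$ and lift it to $\dot w\in\Omega\ltimes\tilde G$. Its
inversion set is $\fR_w:=\fR_+\backslash w^{-1}(\fR_+)$.

Fix a set $I$ of simple roots with $w(I)=I$, and put $\fL:=\fR\cap\Z I$ and
$\fN:=\fR_+\backslash\fL$. Every slicing pair in the sense of \cite{Ma} is of
the form $(\fN,\fL)$. Let $N$ be the unipotent group with roots $\fN$, let $L$
be generated by the root subgroups of $\fL$ and a closed subgroup of $T$, and
let $M:=TL$ be the Levi subgroup with roots $\fL$.
\end{notation}

\begin{defn}[\cite{Ma}]
For $\gamma\in\fR_+$, let $\cross_w(\gamma)$ consist of the positive roots of
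the form $w(\gamma+\beta_1+\dots+\beta_m)$ with $m\geq0$ and $\beta_i\in\fR_w$.
Extend this to sets of roots by taking unions. \emph{Malten's criterion} is the
condition
\begin{equation}\label{eq:crit}
\cross_w^d(\fN)=\varnothing\qquad\text{for some }d\geq0.
\end{equation}
\end{defn}

We consider three versions of (\ref{eq:steinberg}):
\begin{align*}
\Psi&:N\times\dot wLN_w\longrightarrow N\dot wLN,
 &(n,g)&\longmapsto n^{-1}gn,\\
\Psi_q&:N\times\dot wLN_w\longrightarrow N\dot wLN,
 &(n,g)&\longmapsto n^{-1}g\,\sigma(n),\\
\Psi^{(r)}&:(N\times\dot wLN_w)^r\longrightarrow(N\dot wLN)^r,
 &(n_i,g_i)_{i\in\Z/r}&\longmapsto(n_i^{-1}g_in_{i-1})_{i\in\Z/r}.
\end{align*}
In the second, $k$ has characteristic $p>0$, $q$ is a power of $p$, and
$\sigma$ is the split Frobenius morphism, given by
$x_\gamma(a)\mapsto x_\gamma(a^q)$ and by $t\mapsto t^q$ on $T$. Quasi-split
forms are accounted for by the $\Omega$-component of $w$. The third is
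conjugation over the base $\mathrm{Spec}\,k^r$, twisted by its cyclic
automorphism. Part (i) of the main theorem of \cite{Ma} states that
(\ref{eq:crit}) yields a cross section over any base and for any twist.

Call $q$ \emph{admissible} if it exceeds all coefficients of the highest roots
of those components of $\fR$ which are not simply laced. This is no condition
in types $\mathsf{ADE}$, it excludes only $q=2$ in types $\mathsf{B}$ and
$\mathsf{C}$, and it always holds for $q\geq5$. Our main result is the following

\begin{thm*}
Let $w$ and $(\fN,\fL)$ be as above.
\begin{enumerate}[\normalfont(i)]
\item For any admissible $q$, the map $\Psi_q$ is injective on $k$-points if and
only if it is bijective on $k$-points, if and only if (\ref{eq:crit}) holds.
\item Suppose that $L\supseteq T$. The maps $\Psi^{(r)}$ are isomorphisms for
all $1\leq r\leq\mathrm{rank}\,\fR$ if and only if they are isomorphisms for all
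$r\geq1$, if and only if (\ref{eq:crit}) holds.
\item Suppose that $k$ has characteristic zero, that all components of $\fR$
have type $\mathsf{A}$, that $w$ lies in $\tilde W$ and that $L\supseteq T^w$.
Then the following are equivalent:
\begin{enumerate}[\normalfont(a)]
\item $\Psi$ is an isomorphism,
\item $\Psi$ is injective on $k$-points,
\item the differential of $\Psi$ is invertible along $\{1\}\times\dot wLN_w$,
\item (\ref{eq:crit}) holds.
\end{enumerate}
\end{enumerate}
\end{thm*}

Sufficiency of (\ref{eq:crit}) is Malten's theorem; necessity is what is new.
By (i), whether $w$ has a Frobenius-twisted cross section does not depend on the
admissible $q$, nor on the characteristic. Whether (a) and (c) are equivalent
was left open in \cite[\S3]{Ma}.

Let $b_w$ denote the lift of $w$ to the braid monoid, and let $w_\circ$ and
$w_I$ be the longest elements of $\tilde W$ and of its parabolic subgroup for
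$I$. Part (ii) of the main lemma of \cite{Ma}, applied to
$\fN=\fR_{w_\circ w_I}$, says that (\ref{eq:crit}) holds if and only if
$b_{w_\circ w_I}$ is a right divisor of some power of $b_w$. For
$I=\varnothing$ we obtain the

\begin{cor*}
Let $w$ be an $n$-cycle. The map (\ref{eq:steinberg}) for
$\mathrm{SL}_n(\mathbb{C})$ is an isomorphism if and only if some power of $b_w$
is divisible by $b_{w_\circ}$. For an arbitrary element of a twisted Weyl group
and admissible $q$, the same divisibility is equivalent to bijectivity of the
Frobenius twist of (\ref{eq:steinberg}).
\end{cor*}

This contradicts the example from \cite{Ma} mentioned above, so we treat that
element by hand.

\begin{example}\label{exa:A6}
Let $w=s_2s_3s_4s_5s_6s_1s_2s_3s_4s_5s_3s_2$, which sends $1,\ldots,7$ to
$3,6,4,5,7,1,2$, and let $\dot w\in\mathrm{SL}_7$ be its permutation matrix. It
does not satisfy (\ref{eq:crit}), and it is stated in \cite[\S1]{Ma} that
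(\ref{eq:steinberg}) is nevertheless an isomorphism. However, put
\begin{align*}
u&:=1+E_{23},\\
u'&:=1+E_{23}-E_{24}+E_{26}+E_{27}+E_{36}+E_{37}-E_{57},\\
n&:=1+E_{12}-E_{34}+E_{35}+E_{36}-E_{45}+E_{47}-E_{57}+E_{67}.
\end{align*}
Then $u$ and $u'$ lie in $N_w$, we have
\[
\dot w^{-1}n\dot w=1+E_{12}-E_{13}+E_{14}+E_{25}-E_{34}+E_{35}-E_{45}+E_{67},
\]
and multiplying out gives $un=(\dot w^{-1}n\dot w)u'$. Thus
$n^{-1}(\dot wu)n=\dot wu'$, and (\ref{eq:steinberg}) is not injective over any
nonzero ring.

Formula (\ref{eq:entries}) below shows that the Jacobian at $(1,\dot wv)$, for
$v\in N_w$, equals $1+2v_{23}v_{24}$ up to sign. Indeed, only the two cycles
\[
E_{12}\to E_{34}\to E_{45}\to E_{67}\to E_{12}\qquad\text{and}\qquad
E_{12}\to E_{35}\to E_{67}\to E_{12}
\]
contribute, each with weight $-v_{23}v_{24}$. So in characteristic two (c) holds
while (a) fails, and the hypothesis on $k$ in (iii) cannot be dropped.
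\end{example}

When (\ref{eq:crit}) fails there are cycles of roots for $\cross_w$, and the
difficulty is that their contributions to the equations might cancel. We first
move to a positive system in which there is a cycle of \emph{simple} roots.
Cyclic shifts of positive systems are defined in Definition \ref{def:shift}.

\begin{lem*}
There is a positive system $\fP$, connected to $\fR_+$ by cyclic shifts, such
that (\ref{eq:crit}) fails if and only if $\fN$ contains a simple root of $\fP$.
In that case $\fN$ contains distinct simple roots $(\alpha_j)_{j\in\Z/c}$ of
$\fP$, with $c\geq1$, such that $\alpha_{j+1}\in\cross_w(\alpha_j)$ when
$\cross_w$ is formed with respect to $\fP$.
\end{lem*}

We then rule out cancellation by separating $q$-th powers for (i), by
degenerating the torus for (ii), and by a sign argument for (iii).

Some cases remain open. For $\Psi$ itself, outside the setting of (iii), we only
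prove that the cross section fails when the roots of the cycle are mutually
orthogonal (Proposition \ref{prop:orthogonal}). We do not treat inadmissible
$q$, and we make no claim that (\ref{eq:crit}) is necessary for the slice to be
transverse to conjugacy classes.

\section{Shifting roots}

In this section we prove the main Lemma. Instead of conjugating $w$, we keep $w$
and $I$ fixed and move the positive system.

\begin{defn}\label{def:shift}
A positive system $\fP\subset\fR$ is \emph{adapted} if its simple roots contain
$I$. An adapted system $\fP'$ is a \emph{cyclic shift} of an adapted system
$\fP$ if
\[
\fP\cap w^{-1}\fP\subseteq\fP'\qquad\text{and}\qquad
\fP'\cap w^{-1}\fP'\subseteq w^{-1}\fP.
\]
\end{defn}

If $\fP$ is adapted then so are $w^{\pm1}\fP$. Moreover, for roots
$\gamma\notin\fL$ and $\gamma'\in\Z_{>0}\gamma+\Z I$, inspecting the
coefficients of the simple roots outside $I$ gives
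\begin{equation}\label{eq:sign}
\gamma\in\fP\quad\Longleftrightarrow\quad\gamma'\in\fP.
\end{equation}

\subsection{Removing walls}\label{subsec:walls}

The procedure below is a root-theoretic relative of cycling in braid groups
\cite{EM}, and of conjugation by Deligne-Garside factors as in
\cite[\S2.3]{Ma}. Its individual steps are those of Howlett \cite{Ho}.

We construct subsets $\varnothing=\fD_0\subseteq\fD_1\subseteq\cdots$ of $\fN$
such that each $\fP_i:=(\fR_+\backslash\fD_i)\sqcup-\fD_i$ is an adapted positive
system, and such that for $i\geq1$
\begin{equation}\label{eq:D}
\fR_{w^{-1}}\subseteq\fD_i\qquad\text{and}\qquad
w^{-1}(\fD_i)\cap\fR_+\subseteq\fD_{i-1}.
\end{equation}
Start with $\fD_1:=\fR_{w^{-1}}$, so that $\fP_1=w\fR_+$. Now let $i\geq1$, and
suppose that $\fP_i$ has a simple root $\beta\in\fN$ with
$w^{-1}(\beta)\in\fD_i$. Put
\[
\fX:=\fR\cap(\Z_{>0}\beta+\Z I),\qquad\fD_{i+1}:=\fD_i\cup\fX.
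\]
Applying (\ref{eq:sign}) to both $\fR_+$ and $\fP_i$ gives
$\fX\subseteq\fN\backslash\fD_i$ and $w^{-1}(\fX)\subseteq\fD_i$, so
(\ref{eq:D}) persists. Let $v$ be the longest element of the parabolic subgroup
for the simple roots $I\cup\{\beta\}$ of $\fP_i$. Then $\fP_{i+1}=w_Iv\fP_i$.
This is a positive system, and it is adapted because $-I$ consists of simple
roots of $v\fP_i$. We continue until no such $\beta$ exists, say at step $d$.

\begin{notation}
From now on we write
\[
\fP:=\fP_d,\qquad\fI:=\fP\backslash w^{-1}\fP,\qquad
\Sigma:=\{\text{simple roots of }\fP\}\cap\fN.
\]
Thus $\fI$ is the inversion set of $w$ with respect to $\fP$.
\end{notation}

\begin{prop}\label{prop:walls}
\begin{enumerate}[\normalfont(i)]
\item For $1\leq i\leq d$ we have $w(\fR_+\backslash\fD_{i-1})\subseteq\fP_i$.
\item For $0\leq i<d$, the system $\fP_i$ is a cyclic shift of $\fP_{i+1}$.
\item If $\Sigma$ is empty then $\fD_d=\fN$ and $\cross_w^d(\fN)=\varnothing$.
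\item We have $\fI\subseteq-\fN$ and $w^{-1}(\Sigma)\subseteq\fP\cap\fN$.
\end{enumerate}
\end{prop}

\begin{proof}
(i): Let $\gamma\in\fR_+\backslash\fD_{i-1}$. If $w(\gamma)$ is negative, it lies
in $-\fR_{w^{-1}}\subseteq-\fD_i$. If it is positive, it is not in $\fD_i$ by
(\ref{eq:D}).

(ii): For $i=0$ this is immediate from $\fP_1=w\fP_0$. For $i\geq1$ we have
$\fP_{i+1}\backslash\fP_i=-\fX$. This set is disjoint from $w^{-1}\fP_{i+1}$,
since $w(\fX)\subseteq\fP_{i+1}$ by (i). Hence
$\fP_{i+1}\cap w^{-1}\fP_{i+1}\subseteq\fP_i$. Likewise
$w^{-1}\fP_i\backslash w^{-1}\fP_{i+1}=w^{-1}(\fX)\subseteq\fD_i$ is disjoint
from $\fP_i$, which gives $\fP_i\cap w^{-1}\fP_i\subseteq w^{-1}\fP_{i+1}$.

(iii): The simple roots of $\fP$ then lie in $I\cup-\fN$, so
$\fP\cap\fN=\varnothing$ and $\fD_d=\fN$. Let $\gamma\in\fN\backslash\fD_{i-1}$
and $\gamma'\in\cross_w(\gamma)$. By (i) and (\ref{eq:D}), the root $\gamma'$ is a
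sum of roots in $\fP_i$, so it is not in $\fD_i$. It is not in $\fL$ either, as
$w^{-1}(\gamma')$ is a nonempty sum of roots in $\fN$. Thus
$\cross_w(\fN\backslash\fD_{i-1})\subseteq\fN\backslash\fD_i$.

(iv): By (i), no root of $\fP\cap\fR_+$ lies in $\fI$, so
$\fI\subseteq-\fD_d\subseteq-\fN$. A root $\alpha\in\Sigma$ is not in
$\fR_{w^{-1}}\subseteq\fD_d$, so $w^{-1}(\alpha)\in\fN$. As the procedure has
stopped, $w^{-1}(\alpha)\notin\fD_d$.
\end{proof}

\subsection{Crossing maps}

For adapted systems $\fQ,\fQ'$, let $N(\fQ)$ and $N(\fQ,\fQ')$ be the unipotent
groups with roots $\fQ\backslash\fL$ and $\fQ\backslash\fQ'$. They are
intersections of unipotent radicals of parabolic subgroups with Levi factor $M$,
so $M$ normalises them. For $u\in N(\fQ,\fQ')$ and $n\in N(\fQ)$ there is a
factorisation
\[
un=F_u(n)\,u^n,\qquad F_u(n)\in N(\fQ)\cap N(\fQ'),\quad u^n\in N(\fQ,\fQ').
\]
It is unique even if we only require $F_u(n)\in N(\fQ')$, and we regard $F_u$ as
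a morphism $N(\fQ)\to N(\fQ')$.

\begin{defn}
Put $S(\fQ):=\dot wM\,N(\fQ,w^{-1}\fQ)$. For $g=\dot wlu$ in $S(\fQ)$, set
$F_g:=\Ad(\dot wl)\circ F_u$ and $g^n:=\dot wlu^n$, where $\Ad$ denotes left
conjugation. We let $\cF(\fQ)$ be the set of these \emph{crossing maps}
$F_g:N(\fQ)\to N(\fQ)$, and we write $A_g$ for the differential of $F_g$ at the
identity.
\end{defn}

Thus $F_g(1)=1$ and
\begin{equation}\label{eq:cocycle}
gn=F_g(n)\,g^n,\qquad F_g(nn')=F_g(n)\,F_{g^n}(n'),\qquad
F_{lgl'}=\Ad(l)\circ F_g\circ\Ad(l')\quad(l,l'\in M).
\end{equation}
The operator $A_g$ is $\Ad(g)$ followed by the projection to
$\mathrm{Lie}\,N(\fQ)$ along the other weight spaces.

The next lemma is our form of the invariance under cyclic shifts in
\cite[\S3.2]{HL}. Products of sets of maps denote sets of composites.

\begin{lem}\label{lem:AB}
Let $\fQ'$ be a cyclic shift of $\fQ$, and put
\[
\cA:=\{\Ad(\dot wl)\circ F_u:l\in M,\ u\in N(\fQ',w^{-1}\fQ)\},\qquad
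\cB:=\{F_u:u\in N(\fQ,\fQ')\}.
\]
Then $\cF(\fQ)=\cA\cB$ and $\cF(\fQ')=\cB\cA$.
\end{lem}

\begin{proof}
Consider adapted systems with $\fQ_1\cap\fQ_3\subseteq\fQ_2$. Negating gives
$\fQ_2\subseteq\fQ_1\cup\fQ_3$, so
$\fQ_1\backslash\fQ_3=(\fQ_2\backslash\fQ_3)\sqcup(\fQ_1\backslash\fQ_2)$ and
$N(\fQ_1,\fQ_3)=N(\fQ_2,\fQ_3)N(\fQ_1,\fQ_2)$. For a product $u_2u_1$ in this
decomposition, uniqueness of the factorisation gives
$F_{u_2u_1}=F_{u_2}\circ F_{u_1}$. The first claim is the case of the triple
$(\fQ,\fQ',w^{-1}\fQ)$. The second follows from the triple
$(\fQ',w^{-1}\fQ,w^{-1}\fQ')$, together with the identity
$\Ad(\dot wl)\circ F_u=F_{\Ad(\dot wl)u}\circ\Ad(\dot wl)$ for
$u\in N(w^{-1}\fQ,w^{-1}\fQ')$.
\end{proof}

\subsection{Cycles of simple roots}

\begin{notation}
Let $U$ be the maximal unipotent subgroup with roots $\fP$. For a simple root
$\alpha$ of $\fP$, let $\chi_\alpha:U\to\mathbb{G}_a$ be the homomorphism which
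inverts $x_\alpha$ and kills the other root subgroups. Fix an order on $\fI$ and
write the elements of $U_\fI:=N(\fP,w^{-1}\fP)$ as
$u=\prod_{\beta\in\fI}x_\beta(z_\beta)$. For $m\in\mathbb{N}^\fI$, put
$z^m:=\prod z_\beta^{m_\beta}$ and $|m|:=\sum m_\beta\beta$.
\end{notation}

The factorisation $U=(U\cap\dot w^{-1}U\dot w)U_\fI$ extends $F_{\dot wu}(n)\in U$
and $u^n\in U_\fI$ to all $n\in U$, and the second identity of
(\ref{eq:cocycle}) still holds. For $\alpha'\in\Sigma$ we expand
\begin{equation}\label{eq:kappa}
\kappa_{\alpha'}(u,n):=\chi_{\alpha'}\bigl(F_{\dot wu}(n)\bigr)
=\sum_mz^mf_{\alpha',m}(n).
\end{equation}
Conjugating $u$ and $n$ simultaneously by $T$ shows that $f_{\alpha',m}$ is
homogeneous of weight $w^{-1}(\alpha')-|m|$, where the coordinate on $N_\gamma$
has weight $\gamma$. It vanishes at the identity.

The following is a variant, valid in all characteristics, of part (i) of the
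main lemma of \cite{Ma}.

\begin{lem}\label{lem:predecessor}
For every $\alpha'\in\Sigma$ there are $\alpha\in\Sigma$, an exponent $m$ and an
integer $e\geq1$ such that
\[
f_{\alpha',m}\in k^\times\chi_\alpha^e.
\]
In characteristic zero we may take $e=1$. If $q$ is admissible, we may take
$m_\beta<q$ for all $\beta$.
\end{lem}

\begin{proof}
The root $\delta:=w^{-1}(\alpha')$ lies in $\fP\cap\fN$ by Proposition
\ref{prop:walls}(iv). The group $U$ acts from the right on
$U_\fI\times\mathbb{A}^1$ by
\[
(u,a)\cdot n:=\bigl(u^n,a+\kappa_{\alpha'}(u,n)\bigr).
\]
As $\kappa_{\alpha'}(1,x_\delta(s))$ is a nonzero multiple of $s$, the function
$a$ is not fixed by $N_\delta$, and is not annihilated by its Lie algebra.

The simple root subgroups generate $U$. Indeed, the subgroup they generate is
closed, connected and $T$-stable, so it is a product of root subgroups. A
nonsimple positive root is $\gamma+i\alpha$ with $\alpha$ simple, $i\geq1$ and
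$\gamma$ at the bottom of its $\alpha$-string. It then occurs with structure
constant $\pm1$ in the commutator of $N_\alpha$ and $N_\gamma$, so we may induct
on height.

Hence $\kappa_{\alpha'}$ is nonzero on $U_\fI\times N_\alpha$ for some simple
root $\alpha$ of $\fP$. Some nonzero $f_{\alpha',m}$ therefore has weight
$e\alpha$ with $e\geq1$, and as $\alpha$ is simple it is a multiple of
$\chi_\alpha^e$. Since $\fI\subseteq-\fN$, the element $e\alpha=\delta-|m|$ is a
nonempty sum of roots in $\fN$. Thus $\alpha\in\Sigma$. The same equation bounds
each $m_\beta$ by the largest coefficient of $\delta$ in the simple roots of
$\fP$. This proves the last claim when the component of $\delta$ is not simply
laced.

If that component is simply laced, or if the characteristic is zero, then
$\mathrm{Lie}\,N_\delta$ lies in the Lie algebra generated by the simple root
spaces. The annihilator of the function $a$ is a Lie subalgebra, so we can choose
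$\alpha$ such that $\mathrm{Lie}\,N_\alpha$ does not annihilate $a$. Then we can
take $e=1$, and $z^m$ is any monomial in the matrix entry of $\Ad(\dot wu)$ from
$\alpha$ to $\alpha'$. In the simply laced case this entry has degree at most one
in each $z_\beta$, because $\gamma+2\beta$ is not a root for
$\beta,\gamma\in\fP$.
\end{proof}

Iterating $\alpha'\mapsto\alpha$ in the finite set $\Sigma$ gives the

\begin{cor}\label{cor:cycle}
If $\Sigma\neq\varnothing$, there are distinct roots $(\alpha_j)_{j\in\Z/c}$ in
$\Sigma$, with $1\leq c\leq\mathrm{rank}\,\fR$, such that each pair
$(\alpha,\alpha')=(\alpha_j,\alpha_{j+1})$ satisfies the conclusions of Lemma
\ref{lem:predecessor}.
\end{cor}

From this we obtain the main Lemma:

\begin{proof}
The statement only concerns roots, so we take $k=\mathbb{C}$. If $\Sigma$ is
empty then (\ref{eq:crit}) holds by Proposition \ref{prop:walls}(iii). Otherwise
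the corollary, with $e=1$, provides the cycle, and it remains to show that
(\ref{eq:crit}) fails.

Call $\fQ$ \emph{nilpotent} if all sufficiently long products of operators $A_g$
with $g\in S(\fQ)$ vanish. By Lemma \ref{lem:AB} this is invariant under cyclic
shifts. For $u\in N_w$, the operator $A_{\dot wu}$ maps the root space of
$\gamma$ into the sum of those of $\cross_w(\gamma)$. By (\ref{eq:cocycle}), all
factors from $M$ in a product can be moved to the left. So (\ref{eq:crit}) would
make $\fR_+$ nilpotent, and hence also $\fP$.

However, the linear span of the $A_g$ with $g\in S(\fP)$ is stable under left and
right composition with $\Ad(T)$, and therefore with the projections to root
spaces. It thus contains the matrix units from $\alpha_j$ to $\alpha_{j+1}$, and
these have nonzero products of any length.
\end{proof}

\section{Cross sections and fixed points}

In this section we prove the main Theorem. Multiplication identifies
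$N\times\dot wLN_w$ with $N\dot wLN$, and under this identification
\begin{equation}\label{eq:Psi}
\Psi(n,g)=\bigl(n^{-1}F_g(n),\,g^n\bigr).
\end{equation}

For completeness we first rederive the sufficiency of (\ref{eq:crit}), which is
due to Malten \cite{Ma}; compare the filtration argument of \cite{NTY}.

\begin{proof}
Assume (\ref{eq:crit}), so that $\Sigma=\varnothing$ and $\fD_d=\fN$. The groups
$N_i:=N\cap N(\fP_i)$ decrease from $N_0=N$ to $N_d=1$. For $g=\dot wlu$ and
$n\in N_{i-1}$, the element $F_g(n)$ is the conjugate of $u\,n\,(u^n)^{-1}$ by
$\dot wl$. The conjugates of all three factors lie in $N(\fP_i)$, by (\ref{eq:D})
and Proposition \ref{prop:walls}(i). So $F_g(N_{i-1})\subseteq N_i$.

For $h\in N$, it follows from (\ref{eq:cocycle}) that $n\mapsto hF_g(n)$ sends
each left coset of $N_{i-1}$ into a left coset of $N_i$. Its $d$-th iterate is
therefore constant. Hence it has a unique fixed point, and this point is a
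morphism in $(h,g)$. Since $n^{-1}(hg)n$ lies in $\dot wLN_w$ precisely when
$n=hF_g(n)$, this gives an inverse morphism to $\Psi$. The same argument applies
to $n\mapsto hF_g(\sigma(n))$, which handles $\Psi_q$. It also applies to
composites of $r$ maps $n\mapsto h_iF_{g_i}(n)$, which handles $\Psi^{(r)}$.
\end{proof}

\subsection{Lang maps}

Next we transfer the hypotheses of the main Theorem from $\fR_+$ to $\fP$. For a
morphism $F$ from a group to itself, write $\Lambda_F(n):=F(n)n^{-1}$.

\begin{lem}\label{lem:lang}
\begin{enumerate}[\normalfont(i)]
\item If $\Psi_q$ is injective on $k$-points, then $\Lambda_F$ is injective for
all $F\in\cF(\fP)\sigma$.
\item Suppose that $L\supseteq T$, or that $r=1$ and $L\supseteq T^w$. If
$\Psi^{(r)}$ is an isomorphism, then $\Lambda_F$ is injective and \'etale for all
$F\in\cF(\fP)^r$.
\item Suppose that $L\supseteq T^w$ and that $k$ has characteristic zero. If (b)
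or (c) of the main Theorem holds, then $1-A_g$ is invertible for all
$g\in S(\fP)$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the following properties of a family of maps $F$ fixing the identity:
\begin{enumerate}[(1)]
\item no member fixes any other point;
\item $1-\mathrm{d}F$ is invertible at the identity for every member.
\end{enumerate}
We first check them for $\fR_+$ and for elements $g$ of $\dot wLN_w$. If
$F_g(\sigma(n))=n$, then $(n,g)$ and $(1,g^{\sigma(n)})$ have the same image under
$\Psi_q$. So the hypothesis of (i) gives (1). If
$F_{g_r}\circ\cdots\circ F_{g_1}$ fixes $n_0$, put $n_i:=F_{g_i}(n_{i-1})$. Then
$(n_i,g_i)_i$ and $(1,g_i^{n_{i-1}})_i$ have the same image under $\Psi^{(r)}$.
Taking $n_0$ with values in $k$ and in $k[\varepsilon]/(\varepsilon^2)$, we see
that the hypothesis of (ii) gives (1) and (2). Similarly (b) gives (1), while (c)
gives (2) by (\ref{eq:Psi}).

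These properties extend to all $g\in S(\fR_+)=\dot wMN_w$. In the Frobenius case,
Lang's theorem for $T$ yields $t\in T$ with $t^{-1}g\sigma(t)\in\dot wLN_w$. If
$L\supseteq T^w$ then the decomposition $T=\{w^{-1}(t)^{-1}t:t\in T\}\cdot T^w$
yields $t$ with $t^{-1}gt\in\dot wLN_w$. In either case the relevant map changes
by conjugation with $\Ad(t)$.

The fixed points of composites $a\circ b$ and $b\circ a$ correspond to each
other, and the same holds for their differentials. Moreover
$\cB\sigma=\sigma\cB$ in Lemma \ref{lem:AB}, since
$\sigma\circ F_u=F_{\sigma(u)}\circ\sigma$. So that lemma and Proposition
\ref{prop:walls}(ii) carry (1) and (2) over to the corresponding families for
$\fP$.

By (\ref{eq:cocycle}), for each member $F$ of such a family and each $n$ there is
a member $F'$ with
\[
\Lambda_F(nn')=F(n)\,\Lambda_{F'}(n')\,n^{-1}.
\]
Hence (1) makes every $\Lambda_F$ injective, and (2) makes every $\Lambda_F$
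\'etale. Finally, in characteristic zero an injective endomorphism of affine
space is an automorphism, by the Ax-Grothendieck theorem \cite[10.4.11]{EGA} and
Zariski's main theorem. So there (1) implies (2).
\end{proof}

For the rest of the paper we assume that (\ref{eq:crit}) fails, and we fix a
cycle $(\alpha_j)_{j\in\Z/c}$ as in Corollary \ref{cor:cycle}.

\subsection{Separating $q$-th powers}

We finish the proof of part (i) of the main Theorem:

\begin{proof}
Suppose that $\Psi_q$ is injective. By Lemma \ref{lem:lang}(i), the endomorphism
\[
(u,n)\longmapsto\bigl(u,\,F_{\dot wu}(\sigma(n))\,n^{-1}\bigr)
\]
of the affine space $U_\fI\times N(\fP)$ is injective. It is \'etale because
$\mathrm{d}\sigma=0$. It is thus an open immersion \cite[17.9.1]{EGA}, and by the
Ax-Grothendieck theorem it is an automorphism (as in \cite[\S1.2]{HL}). So there
is a morphism $\nu:U_\fI\times\mathbb{A}^1\to N(\fP)$ satisfying
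\[
F_{\dot wu}\bigl(\sigma(\nu(u,s))\bigr)=x_{\alpha_0}(s)\,\nu(u,s).
\]
Put $p_j:=\chi_{\alpha_j}\circ\nu\in k[z,s]$. Applying $\chi_{\alpha_{j+1}}$ and
using (\ref{eq:kappa}) gives
\begin{equation}\label{eq:frob}
p_{j+1}+\delta_{j+1,0}\,s=\sum_{m'}z^{m'}f_{\alpha_{j+1},m'}(\sigma\circ\nu),
\end{equation}
with a Kronecker delta on the left. Each $f_{\alpha_{j+1},m'}(\sigma\circ\nu)$
lies in the subring $R$ generated over $k$ by $s^q$ and the $z_\beta^q$. The ring
$k[z,s]$ is free over $R$, with a basis consisting of the monomials whose
exponents are all less than $q$. We compare coordinates in this basis.

The right-hand side of (\ref{eq:frob}) has coordinate zero at the basis element
$s$. So the coordinate of $p_0$ there is $-1$, and $\deg_sp_0\geq1$.

Now let $m$ and $e$ be given by Lemma \ref{lem:predecessor} for the pair
$(\alpha_j,\alpha_{j+1})$, so that $z^m$ is a basis element. The terms of
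(\ref{eq:frob}) contributing to its coordinate have $m'=m+qm''$ with
$m''\in\mathbb{N}^\fI$, and then $f_{\alpha_{j+1},m'}$ has weight
$e\alpha_j-q|m''|$. Since $\alpha_j\notin\fI$, every root of $\fI$ involves a
simple root of $\fP$ other than $\alpha_j$. For $m''\neq0$ this weight therefore
has a negative coefficient, and $f_{\alpha_{j+1},m'}=0$. The coordinate of
$p_{j+1}$ at $z^m$ is thus a nonzero multiple of $p_j^{qe}$, and so
\[
\deg_sp_{j+1}\geq q\deg_sp_j.
\]
Going around the cycle gives $\deg_sp_0\geq q^c\deg_sp_0$, a contradiction.
\end{proof}

\subsection{Degenerating the torus}

Let $\tau=(\tau_\alpha)$ be a tuple of scalars indexed by the simple roots of
$\fP$. For $\gamma=\sum n_\alpha\alpha$ in $\fP$, put
$\tau^\gamma:=\prod\tau_\alpha^{n_\alpha}$. We write $[\tau]$ for the
endomorphism $x_\gamma(a)\mapsto x_\gamma(\tau^\gamma a)$ of $N(\fP)$, and also
for its differential. If no $\tau_\alpha$ vanishes then $[\tau]$ lies in
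$\Ad(T)$, so that $[\tau]\cF(\fP)=\cF(\fP)$.

A polynomial which has no zeros with all coordinates nonzero is a scalar multiple
of a monomial. We will use the following consequence:
\begin{equation}\label{eq:monomial}
\text{if such a polynomial is also nonzero at the origin, then it is constant.}
\end{equation}

Part (ii) of the main Theorem follows by taking $r=c$ in the

\begin{prop}\label{prop:orthogonal}
Suppose that $L\supseteq T$, or that $r=1$ and $L\supseteq T^w$. If each of the
sets
\[
J_i:=\{\alpha_j:j\equiv i\bmod\gcd(r,c)\},\qquad i\in\Z/r,
\]
consists of mutually orthogonal roots, then $\Psi^{(r)}$ is not an isomorphism.
\end{prop}

\begin{proof}
For $\alpha'\in J_i$, the function $\kappa_{\alpha'}$ is nonzero on
$U_\fI\times\prod_{\alpha\in J_{i-1}}N_\alpha$. By irreducibility we can choose
$u_i\in U_\fI$ and $1\neq n_i\in\prod_{\alpha\in J_i}N_\alpha$ such that
$\kappa_{\alpha'}(u_i,n_{i-1})\neq0$ for all $i\in\Z/r$ and $\alpha'\in J_i$. For
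a sequence of tuples $\underline\tau=(\tau_1,\ldots,\tau_r)$, consider
\[
F_{\underline\tau}:=[\tau_r]\circ F_{\dot wu_r}\circ\cdots\circ
[\tau_1]\circ F_{\dot wu_1},\qquad
\Lambda(\underline\tau,n):=\bigl(\underline\tau,\Lambda_{F_{\underline\tau}}(n)\bigr).
\]
Suppose that $\Psi^{(r)}$ is an isomorphism. By Lemma \ref{lem:lang}(ii), the
endomorphism $\Lambda$ of affine space is injective and \'etale where all entries
of $\underline\tau$ are nonzero. In particular it is birational. At
$\underline\tau=0$ the map $\Lambda_{F_{\underline\tau}}$ is inversion, so by
(\ref{eq:monomial}) the Jacobian of $\Lambda$ is a nonzero constant. Being \'etale
and birational, $\Lambda$ is an open immersion by Zariski's main theorem. Hence
$F_{\underline\tau}$ fixes only the identity, for every $\underline\tau$.

Now let $\tau_i$ vanish outside $J_i$. By orthogonality the only positive roots
supported on $J_i$ are simple, so
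\[
[\tau_i]\bigl(F_{\dot wu_i}(n_{i-1})\bigr)
=\prod_{\alpha'\in J_i}x_{\alpha'}\bigl(\tau_{i,\alpha'}\,\kappa_{\alpha'}(u_i,n_{i-1})\bigr).
\]
We can choose the remaining entries of $\tau_i$ to make this equal to $n_i$. Then
$F_{\underline\tau}$ fixes $n_0\neq1$, a contradiction.
\end{proof}

\subsection{Signs in type $\mathsf{A}$}

It remains to show that (b) and (c) fail under the hypotheses of part (iii).
Suppose that one of them holds. Lemma \ref{lem:lang}(iii) and (\ref{eq:monomial})
then give $\det(1-[\tau]A_g)=1$ for all $\tau$ and all $g\in S(\fP)$. Taking
logarithms, we obtain an identity of formal power series in $\tau$:
\begin{equation}\label{eq:log}
\sum_{m\geq1}\frac1m\,\mathrm{tr}\bigl(([\tau]A_g)^m\bigr)=0.
\end{equation}
We will find a coefficient of this series whose terms all have the same sign.

As $w$ is untwisted, the cycle $(\alpha_j)$ lies in a single component of $\fR$,
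and we set $\tau$ to zero on the others. Since $A_g$ only depends on the image of
$g$ in the adjoint group, we may compute with matrices. Choose the basis so that
$\fP$ corresponds to the upper triangular ones. Then $w$ is a permutation, and as
$T\subseteq M$ we may take $\dot w$ to be its permutation matrix. The group
$U_\fI$ consists of the unitriangular matrices $u$ such that $u_{xy}\neq0$ implies
$x\leq y$ and $w(x)\geq w(y)$. The entry of $A_{\dot wu}$ from $E_{ab}$ to
$E_{a'b'}$ is
\begin{equation}\label{eq:entries}
u_{w^{-1}(a'),\,a}\cdot(u^{-1})_{b,\,w^{-1}(b')}.
\end{equation}
We call these two terms its \emph{left} and \emph{right factor}. The entry
vanishes unless
\begin{equation}\label{eq:cover}
w(a)\leq a'<b'\leq w(b)\qquad\text{and}\qquad w^{-1}(a')\leq a<b\leq w^{-1}(b').
\end{equation}
We identify the root of $E_{ab}$ with the set $[a,b):=\{a,\ldots,b-1\}$ of indices
of its simple summands. For simple roots outside $I$, write $i\to j$ when
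(\ref{eq:cover}) holds for $[i,i+1)$ and $[j,j+1)$, that is, when
\[
w(i)\leq j<w(i+1)\qquad\text{and}\qquad w^{-1}(j)\leq i<w^{-1}(j+1).
\]
This directed graph has a cycle, by Corollary \ref{cor:cycle} with $e=1$.

\begin{notation}
Let $J$ be the vertex set of a shortest cycle, and let $\pi$ be the cyclic
permutation of $J$ that it defines. For $i\in J$ put
\[
x_i:=w^{-1}(\pi(i))\leq i,\qquad y_i:=w^{-1}(\pi(i)+1)\geq i+1,
\]
and set
\[
P:=\{i\in J:x_i<i\},\quad Q:=\{i\in J:y_i>i+1\},\quad
X:=\sum_{i\in P}E_{x_i,i},\quad Y:=\sum_{i\in Q}E_{i+1,y_i}.
\]
\end{notation}

The matrices $X$ and $Y$ are supported on inversions of $w$. As the cycle is
shortest, the only arrows between elements of $J$ are the $i\to\pi(i)$. Every
$i\in J$ has both an outgoing and an incoming arrow, so
\begin{equation}\label{eq:increasing}
w(i)<w(i+1)\qquad\text{and}\qquad w^{-1}(i)<w^{-1}(i+1)\qquad\text{for all }i\in J.
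\end{equation}

\begin{lem}\label{lem:square}
We have $X^2=Y^2=0$.
\end{lem}

\begin{proof}
Let $i\in J$. If $x_i\in J$, then (\ref{eq:increasing}) for $x_i$ and $\pi(i)$
gives $x_i\to\pi(i)$, so $x_i=i$. Thus $x_i\notin J$ for $i\in P$, which gives
$X^2=0$. If $y_i-1\in J$ then similarly $y_i-1\to\pi(i)$, so $y_i=i+1$. Thus
$y_i-1\notin J$ for $i\in Q$, which gives $Y^2=0$.
\end{proof}

\begin{lem}\label{lem:core}
Let $[a,b)$ and $[a',b')$ be subsets of $J$ satisfying (\ref{eq:cover}).
\begin{enumerate}[\normalfont(i)]
\item If $a'\neq w(a)$, then some $i\in P\cap[a,b)$ has $\pi(i)\in[a',b')$.
\item If $b'\neq w(b)$, then some $i\in Q\cap[a,b)$ has $\pi(i)\in[a',b')$.
\end{enumerate}
\end{lem}

\begin{proof}
By (\ref{eq:increasing}), $w$ increases on $[a,b]$ and $w^{-1}$ increases on
$[a',b']$.

(i): Here $w(a)<a'$ and $w^{-1}(a')<a$. Let $i\in[a,b]$ be maximal with $w(i)<a'$,
and let $j\in[a',b']$ be maximal with $w^{-1}(j)<a$. By (\ref{eq:cover}) we have
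$i<b$ and $j<b'$, and clearly $w(i)<j$ and $w^{-1}(j)<i$. If $w(i+1)\leq j$, then
$w(i+1)\in[a',j]$ and hence $i+1\leq w^{-1}(j)<a$, which is false. So
$j<w(i+1)$. Exchanging the roles of $w$ and $w^{-1}$ gives $i<w^{-1}(j+1)$. Thus
$i\to j$, so $j=\pi(i)$ and $x_i=w^{-1}(j)<i$.

(ii): Here $w(b)>b'$ and $w^{-1}(b')>b$. Let $i+1\in[a,b]$ be minimal with
$w(i+1)>b'$, and let $j+1\in[a',b']$ be minimal with $w^{-1}(j+1)>b$. Then
$i\geq a$ and $j\geq a'$, and clearly $j<w(i+1)$ and $i+1<w^{-1}(j+1)$. If
$w(i)>j$, then $w(i)\in[j+1,b']$ and hence $i\geq w^{-1}(j+1)>b$, which is false.
So $w(i)\leq j$, and symmetrically $w^{-1}(j)\leq i$. Thus $j=\pi(i)$ and
$y_i>i+1$.
\end{proof}

We can now complete the proof of part (iii) of the main Theorem:

\begin{proof}
For a scalar $z$, take $g=\dot wu$ with $u:=(1+zX)(1+zY)\in U_\fI$. By Lemma
\ref{lem:square},
\begin{equation}\label{eq:u}
u=1+z(X+Y)+z^2XY,\qquad u^{-1}=1-z(X+Y)+z^2YX.
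\end{equation}
So every left factor is a polynomial in $z$, and every right factor is a
polynomial in $-z$, with nonnegative integer coefficients and of degree at most
two.

Consider the coefficient of $\prod_{i\in J}\tau_i$ in (\ref{eq:log}). It is a sum
over all sequences $(\gamma_t)_{t\in\Z/m}$ of intervals which partition $J$. Such
a sequence contributes $1/m$ times the product of the entries (\ref{eq:entries})
for its steps $\gamma_t\to\gamma_{t+1}$. We claim that if this product is
nonzero, then
\begin{equation}\label{eq:claim}
\deg_z\prod(\text{left factors})\leq|P|\qquad\text{and}\qquad
\deg_z\prod(\text{right factors})\leq|Q|.
\end{equation}
Call $i\in J$ \emph{kept} if $i\in\gamma_t$ and $\pi(i)\in\gamma_{t+1}$ for some
$t$. Let $[a,b)\to[a',b')$ be one of the steps.

If its left factor has positive degree then $a'\neq w(a)$, so by Lemma
\ref{lem:core}(i) the interval $[a,b)$ contains a kept element of $P$. Different
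steps yield different elements, because the intervals are disjoint. If the left
factor has degree two, then $(XY)_{w^{-1}(a'),a}\neq0$. So there is an $h\in P$
with $x_h=w^{-1}(a')$ and $Y_{ha}\neq0$. Then $\pi(h)=a'$ lies in $[a',b')$ while
$h<a$, so $h$ is not kept. Different steps yield different $h$, as $\pi(h)=a'$.
The total degree of the left factors is therefore at most the number of kept
elements of $P$ plus the number of its other elements.

If the right factor has positive degree then $b'\neq w(b)$, so by Lemma
\ref{lem:core}(ii) the interval $[a,b)$ contains a kept element of $Q$. If it has
degree two, then $(YX)_{b,w^{-1}(b')}\neq0$. So $h:=b-1$ lies in $Q$ and
$X_{y_h,w^{-1}(b')}\neq0$. As $X$ is supported on inversions, this gives
$b'<w(y_h)=\pi(h)+1$. Thus $h\in[a,b)$ but $\pi(h)\notin[a',b')$, and $h$ is not
kept. Again different steps yield different elements, which proves
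(\ref{eq:claim}).

By (\ref{eq:u}) and (\ref{eq:claim}), the coefficient of $z^{|P|+|Q|}$ in each
product is $(-1)^{|Q|}$ times a nonnegative integer. For the sequence of simple
roots $i,\pi(i),\pi^2(i),\ldots$ this integer is positive. Indeed, its left factor
$u_{x_i,i}$ has positive degree for $i\in P$ and equals $1$ otherwise, and the same
holds for its right factors and $Q$. As $k$ has characteristic zero, the
coefficient of $\prod_{i\in J}\tau_i$ in (\ref{eq:log}) is a nonzero polynomial in
$z$. This contradicts (\ref{eq:log}).
\end{proof}

\small
\begin{thebibliography}{NTY}
\bibitem[Du]{Du} C.~Duan, \emph{Good position braid representatives and
transversal slices of unipotent orbits}, arXiv:2310.12750.
\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie
alg\'ebrique IV}, Publ. Math. IH\'ES 28 (1966) and 32 (1967).
\bibitem[EM]{EM} E.~El-Rifai and H.~Morton, \emph{Algorithms for positive
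braids}, Quart. J. Math. Oxford 45 (1994).
\bibitem[HL]{HL} X.~He and G.~Lusztig, \emph{A generalization of Steinberg's cross
section}, J. Amer. Math. Soc. 25 (2012), 739--757.
\bibitem[Ho]{Ho} R.~Howlett, \emph{Normalizers of parabolic subgroups of
reflection groups}, J. London Math. Soc. 21 (1980).
\bibitem[Iv]{Iv} A.~Ivanov, \emph{On a decomposition of $p$-adic Coxeter orbits},
\'Epijournal G\'eom. Alg\'ebrique 7 (2023), Article 19.
\bibitem[Ma]{Ma} W.~Malten, \emph{From braids to transverse slices in reductive
groups}, arXiv:2111.01313.
\bibitem[NTY]{NTY} S.~Nie, P.~Tan and Q.~Yu, \emph{Convex elements and Steinberg's
cross-sections}, arXiv:2410.18865.
\bibitem[Se]{Se} A.~Sevostyanov, \emph{Algebraic group analogues of the Slodowy
slices and deformations of Poisson $W$-algebras}, Int. Math. Res. Not. (2011).
\bibitem[St]{St} R.~Steinberg, \emph{Regular elements of semisimple algebraic
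groups}, Publ. Math. IH\'ES 25 (1965), 49--80.
\bibitem[STS]{STS} M.~Semenov-Tian-Shansky and A.~Sevostyanov,
\emph{Drinfeld-Sokolov reduction for difference operators and deformations of
$W$-algebras II}, Comm. Math. Phys. 192 (1998).
\bibitem[Ze]{Ze} A.~Zeitlin, \emph{The $q$-Miura transformation and fundamental
$q$-characters}, arXiv:2611.40362.
\end{thebibliography}
\end{document}
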